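# Graded irreducible representations of type $FP_n$ of Leavitt path algebras and Steinberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat and Rangaswamy determined the Leavitt path algebras over which every graded-simple module is finitely presented, that is, of type $FP_1$. We solve the corresponding problem for every condition $FP_n$, $1\le n\le\infty$, over the Steinberg algebra of an arbitrary ample groupoid graded by an arbitrary cocycle. If the isotropy groups of degree zero are free abelian of rank at most $d$, the resulting hierarchy stops at $n=d+1$, and this bound is optimal. The theorem of Hazrat and Rangaswamy belongs to the case $d=0$. For tensor products of Leavitt path algebras we obtain explicit graph conditions for each $n$. We also show that, even with free abelian isotropy, the answer can depend on the homology of any finite simplicial complex, and hence on the characteristic of the field.

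## 1. Introduction and Preliminaries

Ara and Rangaswamy [AR] described the finite graphs $E$ for which every simple module over the Leavitt path algebra $L_K(E)$ is finitely presented, and Rangaswamy [R] treated arbitrary graphs. For the canonical $\mathbb Z$-grading, Hazrat and Rangaswamy [HR, Theorem 4.5] proved that every graded-simple module is finitely presented exactly when $L_K(E)$ is graded semisimple. Finite presentation of particular simple modules is studied in [AMT], [HR, Theorem 4.6] and [PR]. For the larger class of Steinberg algebras, the simple and graded-simple modules induced from isotropy groups are described in [S] and [NN].

Leavitt path algebras are hereditary, so their finitely presented modules are of type $FP_\infty$. This already fails for a tensor product of two of them. We therefore ask, for each $n$, when all graded-simple modules over a Steinberg algebra are of type $FP_n$.

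Section 2 decides when an induced module is of type $FP_n$, by means of explicit complexes attached to punctured neighbourhoods of a unit. Section 3 shows that only induced modules need be considered. The main result, Theorem 4.3, answers the question with no assumption on the groupoid, the grading or the field. For graph groupoids, higher-rank graph groupoids and partial actions of abelian groups it takes the following form: every reduction of the degree zero subgroupoid to a compact open set must have finitely many orbits and be of type $FP_n$.

We deduce that $FP_{d+1}$ implies $FP_\infty$ when the isotropy is free abelian of rank at most $d$, and that $FP_1$ suffices for crossed products by abelian groups. Section 5 gives the graph conditions for tensor products of Leavitt path algebras and shows that $d+1$ is optimal. Section 6 exhibits the dependence on the field.

Several ideas come from elsewhere. The proof of Theorem 2.4 adapts Brown's finiteness criterion [Br]. Dynamical isolation is Conley's notion of an isolated invariant set [C]. Section 3 uses a construction of Glimm [G] and the idea of generic hyperfiniteness [SWW], and its modules are twisted relatives of the indicator function modules of [PR]. Theorems 5.2 and 6.1 are analogues of theorems on groups due to Meinert [M] and to Bestvina and Brady [BB].

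An *ample groupoid* $G$ is an étale groupoid whose unit space $X$ is Hausdorff and has a basis of compact open sets. We do not assume that $G$ is Hausdorff or second countable. Bisections, and neighbourhoods of points of $X$, are always taken compact and open. A bisection $B$ gives a homeomorphism $y\mapsto B\cdot y$ from $s(B)$ to $r(B)$. We write $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$, $G_x^x=G_x\cap G^x$ and $G|_U=s^{-1}(U)\cap r^{-1}(U)$. A space is *scattered* if each of its nonempty subspaces has an isolated point.

The *Steinberg algebra* $A=KG$ is spanned by the functions $1_B$, with $1_B1_C=1_{BC}$; see [S]. A *cocycle* is a locally constant homomorphism from $G$ to a group. A cocycle $\deg:G\to\Gamma$ grades $A$, with identity component $KN$, where $N=\ker(\deg)$.

Modules are unitary left modules. A module $S$ is of *type $FP_n$* if there is an exact sequence $P_n\to\dots\to P_0\to S\to0$ in which each $P_i$ is a finite direct sum of modules $A1_U$, with $U\subseteq X$ compact open. Type $FP_\infty$ means type $FP_n$ for all $n$. By Schanuel's lemma these are the usual notions over the unitalization $A^+$. They pass to extensions, to direct summands, and to quotients by submodules of the same type.

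**Theorem 1.1** (Bieri–Eckmann; see [Bi, Theorem 1.3]). *For a module $S$ over a unital ring $R$ and $1\le n<\infty$, the following are equivalent:*

(1) *$S$ is of type $FP_n$;*

(2) *for every set $J$, the map $R^J\otimes_RS\to S^J$ is bijective and $\operatorname{Tor}_i^R(R^J,S)=0$ for $0<i<n$;*

(3) *$\varinjlim\operatorname{Ext}^i_R(S,T_\alpha)=0$ for $i\le n$ whenever $\varinjlim T_\alpha=0$.*

The *stalk* of a module $P$ at $y\in X$ is $P_y=\varinjlim_{W\ni y}1_WP$. It is a $KG_y^y$-module. Taking stalks is exact, and by compactness a homomorphism of unitary modules is zero if it is zero on all stalks.

The vector space $KG_x$ with basis $G_x$ is a left $A$-module under $1_B\cdot g=Bg$, undefined products being zero. Similarly $KG^x$ is a right module. Two bisections containing the same arrow agree near it. Hence $a\cdot x=0$ if and only if $a1_W=0$ for some neighbourhood $W$ of $x$. It follows that $KG_x=\varinjlim A1_W$ is flat and, symmetrically, that $A_y=KG^y$.

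Put $H=G_x^x$. Then $KG_x$ is a free right $KH$-module, so the functor
$$\operatorname{Ind}_xM=KG_x\otimes_{KH}M$$
is exact. We have $(\operatorname{Ind}_xM)_x\cong M$, and $\operatorname{Ind}_xM$ is simple when $M$ is [S, Section 7]. The *orbit module* $\operatorname{Ind}_xK$ has the orbit of $x$ as a basis.

The locally constant, compactly supported functions on $X$ form the *trivial module* $C_c(X,K)$, on which bisections act by translation. If $X$ is compact and this module is of type $FP_n$, we say that $G$ is of *type $FP_n$* over $K$.

**Convention.** Throughout, $K$ is a field and $G,X,A,\Gamma,N$ are as above. Also $1\le n\le\infty$, and homology has coefficients in $K$.

## 2. Graded-Simple Modules and Induced Modules

Induced modules are the groupoid form of the Chen modules, whose finite presentation is considered in [AMT] and [HR]. In this section we determine when they are of type $FP_n$. We start with two reductions. The first is a variant of Dade's theorem on strongly graded rings.

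**Lemma 2.1.** *The graded-simple $A$-modules are the shifts of the modules $A\otimes_{KN}M$ with $M$ a simple $KN$-module. Moreover, $A\otimes_{KN}M$ is of type $FP_n$ if and only if $M$ is.*

**Proof.** Let $\varepsilon$ be the identity of $\Gamma$. Let $P$ be a graded module generated by $P_\varepsilon$, and let $T$ be a graded submodule. An element $t\in T_\gamma$ has the form $\sum1_{B_i}p_i$ with $\deg B_i=\gamma$. The indicator $e$ of $\bigcup r(B_i)$ lies in $A_\gamma A_{\gamma^{-1}}$, so $t=et\in A_\gamma T_\varepsilon$. Thus $T=AT_\varepsilon$.

It follows that $A\otimes_{KN}-$ is exact and that $A\otimes_{KN}P_\varepsilon\cong P$. It also follows that graded submodules of $P$ correspond to submodules of $P_\varepsilon$, and that this correspondence respects finite generation. Every graded-simple module has a shift generated in degree $\varepsilon$, which gives the first assertion. For the second, induce a partial resolution of $M$ and apply Schanuel's lemma to its last kernel. ∎

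**Lemma 2.2.** *If $X$ is scattered, every simple $A$-module is isomorphic to $\operatorname{Ind}_xM$ for some $x$ and some simple $KG_x^x$-module $M$.*

**Proof.** Let $S$ be simple, and let $F$ be the invariant set of points $y$ such that $1_WS\ne0$ for all neighbourhoods $W$ of $y$. If a compact open set $W$ misses $F$, then $1_WS=0$. So $F\neq\emptyset$, and $V\cap F=\{x\}$ for some compact open $V$.

Now $M=1_VS$ is a simple $1_VA1_V$-module, and it is annihilated by every $a\in A$ with $a\cdot x=0$. Since $V$ meets the orbit of $x$ only in $x$, the map $a\mapsto a\cdot x$ sends $1_VA1_V$ onto $KG_x^x$. So $M$ is a simple $KG_x^x$-module. Finally, $(a\cdot x)\otimes m\mapsto am$ is a nonzero map between the simple modules $\operatorname{Ind}_xM$ and $S$. ∎

Fix $x\in X$, put $H=G_x^x$, and let $n<\infty$. Let $M$ be a $KH$-module of type $FP_n$, with a partial resolution
$$KH^{r_n}\to\dots\to KH^{r_0}\to M\to0$$
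whose differentials are right multiplications by matrices $d_i$. Replace each $h\in H$ occurring in $d_i$ by $1_B$ for some bisection $B\ni h$. This gives matrices $D_i$ over $A$.

A *flag* is a sequence $\mathbf V=(V_0,\dots,V_n)$ of neighbourhoods of $x$ such that
$$D_i1_{V_{i-1}}=1_{V_i}D_i1_{V_{i-1}}\quad(1\le i\le n),\qquad D_{i+1}D_i1_{V_{i-1}}=0\quad(1\le i<n).$$
The chosen bisections fix $x$, and $D_{i+1}D_i\cdot x=0$. So arbitrarily small flags exist: choose $V_n,V_{n-1},\dots,V_0$ in turn.

Each flag gives a complex of vector spaces, the *punctured complex*
$$C_i^\circ(\mathbf V)=K[\,s^{-1}(V_i\setminus\{x\})\,]^{r_i},\qquad \partial\xi=\xi D_i1_{V_{i-1}}.$$
If $\mathbf W\subseteq\mathbf V$ is a smaller flag, right multiplication by the $1_{W_i}$ is a chain map $C^\circ(\mathbf V)\to C^\circ(\mathbf W)$.

**Definition 2.3.** The module $M$ is *$n$-isolated* in $G$ if it is of type $FP_n$ and every flag $\mathbf V$ contains a flag $\mathbf W$ for which $H_i(C^\circ(\mathbf V))\to H_i(C^\circ(\mathbf W))$ is zero for all $i<n$. It is *$\infty$-isolated* if this holds for every finite $n$.

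The next theorem shows in particular that the choices made are immaterial.

**Theorem 2.4.** *For any $KH$-module $M$, the module $\operatorname{Ind}_xM$ is of type $FP_n$ if and only if $M$ is $n$-isolated.*

**Proof.** We may assume $n<\infty$. Put $S=\operatorname{Ind}_xM$. Induction and the stalk at $x$ are exact functors whose composite is the identity. So $\operatorname{Ext}^i_{KH}(M,T)$ is a natural retract of $\operatorname{Ext}^i_{A^+}(S,\operatorname{Ind}_xT)$. By Theorem 1.1(3), $M$ is of type $FP_n$ if $S$ is. We may therefore assume that $M$ is of type $FP_n$.

Define complexes of finitely generated projective modules by $C_i(\mathbf V)=(A1_{V_i})^{r_i}$, with the same formulas for the differentials and transition maps. Their direct limit is induced from the partial resolution of $M$, so it is a partial flat resolution of $S$. Let $\tilde H_0(\mathbf V)$ be the kernel of the surjection $H_0(C(\mathbf V))\to S$, and let $\tilde H_i(\mathbf V)=H_i(C(\mathbf V))$ for $i>0$. For $i<n$,
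$$\operatorname{Tor}_i^{A^+}\big((A^+)^J,S\big)=\varinjlim H_i\big(C(\mathbf V)^J\big)=\varinjlim H_i(C(\mathbf V))^J .$$
By Theorem 1.1(2), $S$ is of type $FP_n$ exactly when $\varinjlim\tilde H_i(\mathbf V)^J=0$ for all $J$ and all $i<n$. Taking $J=\tilde H_i(\mathbf V)$, we see that this means that each $\tilde H_i(\mathbf V)$ maps to zero in some $\tilde H_i(\mathbf W)$.

This can be tested on stalks. The direct sum of all stalks of $C(\mathbf V)$ has terms $K[s^{-1}(V_i)]^{r_i}$. Because the chosen bisections fix $x$, it splits as the direct sum of $C^\circ(\mathbf V)$ and the subcomplex spanned by the arrows with source $x$. The first summand maps to zero in the limit, and the second maps isomorphically. Hence $\bigoplus_y\tilde H_i(\mathbf V)_y=H_i(C^\circ(\mathbf V))$ for $i<n$. ∎

**Corollary 2.5.** *Let $G'$ be an open subgroupoid containing $H$. Then $M$ is $n$-isolated in $G$ if and only if it is $n$-isolated in $G'$.*

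**Proof.** Choose the bisections and flags inside $G'$. The punctured complex of $G$ splits over the sets $gG'$. Left translation by $g$ identifies the summand for $gG'$ with the summand of the punctured complex of $G'$ spanned by the arrows with range $s(g)$. So both direct systems are direct sums of copies of the same systems. ∎

**Definition 2.6.** The unit $x$ is *dynamically isolated* if there are

- a finite family of bisections $B_i$, closed under inversion, each containing an element of $H$, and
- a neighbourhood $V\subseteq\bigcap s(B_i)$ of $x$,

such that $\{x\}$ is the largest subset of $V$ mapped into itself by every $B_i$. We then call $V$ *isolating*.

Thus every other point of $V$ can be moved out of $V$ by the $B_i$. This remains true if we shrink $V$ or enlarge the family.

**Corollary 2.7.** *The orbit module $\operatorname{Ind}_xK$ is finitely presented if and only if $H$ is finitely generated and $x$ is dynamically isolated. In that case $\operatorname{Ind}_xM$ is finitely presented for every finite-dimensional $M$.*

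**Proof.** The $KH$-module $K$ is finitely presented exactly when $H$ is finitely generated, so assume this. Take a finite family of bisections $B_i\ni b_i$, closed under inversion, where the $b_i$ generate $H$. If $x$ is dynamically isolated, include a family as in Definition 2.6.

Present $M$ by a basis and the action of the $b_i$ on it. For small flags, $H_0(C^\circ(\mathbf V))$ is generated by symbols $g\otimes m$ with $s(g)\ne x$, subject to $gB_i\otimes m=g\otimes b_im$, where symbols with $s(g)\notin V_0$ are zero. If $V_0$ is isolating, then every symbol is zero.

If $V_0$ is not isolating, then $V_0\setminus\{x\}$ contains a nonempty set $F$ invariant under the $B_i$. For $M=K$, the indicator of $s^{-1}(F)$ is a nonzero functional on $H_0(C^\circ(\mathbf V))$. The transition maps on $H_0$ are onto, so Theorem 2.4 gives both assertions. ∎

**Lemma 2.8.** *Suppose that some cocycle $\psi$ on $G$ is injective on $H$. If $\operatorname{Ind}_xK$ is of type $FP_n$, then so is $\operatorname{Ind}_xM$ for every finite-dimensional $M$.*

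**Proof.** By Corollary 2.5 we may replace $G$ by $\psi^{-1}(\psi(H))$ and regard $\psi$ as a retraction $G\to H$. For an $A$-module $P$, let $A$ act on $M\otimes_KP$ by $1_B(m\otimes p)=\psi(B)m\otimes1_Bp$ whenever $\psi$ is constant on $B$. This functor is exact.

The map $1_B\otimes m\mapsto\psi(B)m\otimes1_B$ shows that $M\otimes A1_U\cong(A1_U)^{\dim M}$. The map $g\otimes m\mapsto\psi(g)m\otimes r(g)$ shows that $\operatorname{Ind}_xM\cong M\otimes\operatorname{Ind}_xK$. Now apply the functor to a partial resolution of $\operatorname{Ind}_xK$. ∎

For actions of $\mathbb Z^d$ the criterion becomes geometric. Write $\Lambda^{+t}$ for the closed $t$-neighbourhood of $\Lambda\subseteq\mathbb R^d$. A family of nonempty sets $\Lambda\subseteq\mathbb R^d$ is *uniformly $m$-acyclic* if for each $t$ there is $t'\geq t$ such that $\tilde H_i(\Lambda^{+t})\to\tilde H_i(\Lambda^{+t'})$ is zero for all $i\le m$ and all $\Lambda$ in the family. This property is unaffected by a change of norm, or by replacing the sets by others at uniformly bounded Hausdorff distance.

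**Proposition 2.9.** *Let $G=H\ltimes X$, where $H=\mathbb Z^d$ fixes $x$, and let $V$ be a neighbourhood of $x$ with $\bigcap_h hV=\{x\}$. Then $\operatorname{Ind}_xK$ is of type $FP_n$ if and only if the exit sets*
$$\Lambda_y=\{h\in H:h^{-1}y\notin V\},\qquad y\ne x,$$
*are uniformly $(n-2)$-acyclic.*

**Proof.** Resolve $K$ by the cubical chain complex of $\mathbb R^d$. We may use flags of length $\max(n,d)$, since their truncations are cofinal. Identify $G^y$ with $H$, the arrow $h$ having source $h^{-1}y$.

For a small flag, the summand of $C_i^\circ(\mathbf V)$ with range $y\ne x$ has as a basis the $i$-cubes whose least vertex $h$ satisfies $h^{-1}y\in V_i$. By the first flag condition, the remaining cubes form a subcomplex $\Lambda(\mathbf V,y)$. So this summand is the chain complex of the pair $(\mathbb R^d,\Lambda(\mathbf V,y))$.

Use the maximum norm and integers $t$. The sets $V^t=\bigcap_{|h|\le t}hV$ form a neighbourhood base at $x$. If all $V_i$ contain $V^t$, then $\Lambda(\mathbf V,y)\subseteq\Lambda_y^{+(t+1)}$. If all $V_i$ lie in $V^{t+1}$, then $\Lambda_y^{+t}\subseteq\Lambda(\mathbf V,y)$. Since $H_i(\mathbb R^d,\Lambda)\cong\tilde H_{i-1}(\Lambda)$, the result follows from Theorem 2.4. ∎

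## 3. Simple Modules Supported on Compact Sets

Induced modules alone do not force $X$ to be scattered. For example, let the discrete group of maps $t\mapsto p^mt+b$, with $m\in\mathbb Z$ and $b\in\mathbb Q_p$, act on $\mathbb Q_p$. Every point is dynamically isolated with isotropy $\mathbb Z$, so all induced simple modules are finitely presented. In this section we construct the further simple modules needed to treat groupoids with no countability assumption.

Let $Y\subseteq X$ be compact and put $Z=s^{-1}(Y)$. A bisection $B$ *preserves* $Y$ if $B\cdot(s(B)\cap Y)=r(B)\cap Y$. Let $G[Y]$ be the union of the sets $B\cap Z$ over all such $B$. It is open in $Z$, and it is an étale groupoid with unit space $Y$.

**Lemma 3.1.** *Suppose that every unit is dynamically isolated and $X$ is not scattered. Then there is a nonempty compact, separable, first countable $Y\subseteq X$ without isolated points in which every $G[Y]$-orbit is dense.*

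**Proof.** Let $V$ be isolating at $x$. The compact open sets $V_0=V$ and $V_{j+1}=\{y\in V:B_i\cdot y\in V_j\text{ for all }i\}$ decrease to $\{x\}$. So $X$ is first countable.

Let $X'\subseteq X$ be nonempty without isolated points, and let $U$ be a compact open set meeting $X'$. Choose $x\in U\cap X'$ and an isolating $V$ such that $V$ and all $B_i\cdot V$ lie in $U$. Some $B_i$ moves a point of $V\cap X'$. Hence there is a bisection $T$ whose source and range are disjoint subsets of $U$, with $s(T)\cap X'\ne\emptyset$.

Iterating, we find bisections $T_j$ such that $s(T_{j+1})$ and $r(T_{j+1})$ are disjoint nonempty subsets of $s(T_j)$. For $\alpha\in\{0,1\}^j$ put $T_\alpha=T_1^{\alpha_1}\cdots T_j^{\alpha_j}$, where $T^0=s(T)$. For fixed $j$ the sets $r(T_\alpha)$ are disjoint. The nonempty compact set $\bigcap_j\bigcup_{|\alpha|=j}r(T_\alpha)$ is preserved by all $T_\alpha T_\beta^{-1}$ with $|\alpha|=|\beta|$.

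Let $Y$ be a minimal nonempty closed subset of it preserved by these bisections. Their orbits in $Y$ are countably infinite and dense. If $Y$ had an isolated point, then $Y$ would be a single discrete infinite orbit, contrary to compactness. ∎

Let $R$ be a dense open subgroupoid of $G[Y]$ containing $Y$. Let $\chi:R\to\Pi$ be a cocycle with the following property:

$(\dagger)$ For all $y\in Y$, all $\gamma\in\Pi$ and all nonempty open $W\subseteq Y$, there is $g\in R$ with $r(g)=y$, $s(g)\in W$ and $\chi(g)=\gamma$.

For a $K\Pi$-module $D$, let $A$ act on functions $\varphi:Z\to D$ by $(1_B\varphi)(g)=\varphi(B^{-1}g)$, with value $0$ if $r(g)\notin r(B)$. We work modulo the submodule of functions with nowhere dense support. For $d\in D$ define $v_d(g)=\chi(g)^{-1}d$ on $R$, and $v_d=0$ off $R$.

Call a bisection $B$ *adapted of type $\gamma$* if it preserves $Y$, $B\cap Z\subseteq R$, and $\chi=\gamma$ on $B\cap Z$. Every sufficiently small bisection around an arrow of $R$ is adapted. For such $B$,
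$$1_Bv_d=1_{r(B)}v_{\gamma d}.\tag{1}$$

**Lemma 3.2.** *If a compact open set $W$ meets $Y$, then $v_{fd}\in A1_Wv_d$ for all $f\in K\Pi$. If $D$ is simple and $d\ne0$, then $Av_d$ is simple.*

**Proof.** By $(\dagger)$, $Y$ is covered by the ranges of finitely many adapted bisections of type $\gamma$ with sources in $W$. We may make these ranges disjoint. Summing (1) gives $v_{\gamma d}\in A1_Wv_d$, and the first assertion follows.

Let $T$ be a nonzero submodule of $Av_d$. It suffices to find a nonzero element $1_Wv_e$ in $T$. Choose $0\ne w=\sum_{i=1}^m1_{B_i}v_{d_i}\in T$ with $m$ minimal. The $i$-th term vanishes off the open set $Z_i=B_iR$ and is locally constant off its boundary.

Boundaries of open sets are nowhere dense, so $w(g)\neq 0$ at some $g$ lying on none of them. Multiply by $1_{C^{-1}}$ for a small bisection $C\ni g$. We may then assume that $g=y\in Y$, and that $y$ has a neighbourhood $W$ containing every $r(B_i)$ such that each $Z_i$ either contains or misses $W\cap Y$.

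If $Z_i$ contains $y$, then $B_i$ contains an arrow of $R$ with range $y$. After shrinking $W$, such a $B_i$ is adapted with range $W$. Hence
$$w=1_Wv_e+u,\qquad e=w(y)\ne0,$$
where $u$ is the sum of the fewer than $m$ terms for which $Z_i$ misses $W\cap Y$.

Consider a term of $u$, and put $Y_i=B_i\cdot(s(B_i)\cap Y)$. Then $W\cap Y\subseteq Y_i$. For otherwise some compact open $W'\subseteq W$ meets $Y$ and misses $Y_i$, and $1_{W'}w$ is nonzero with fewer terms.

We claim that the locally closed set $Z_i\cap r^{-1}(Y)$ is nowhere dense in $Z$. If it had an interior point, some bisection $B'\subseteq B_i$ would map the nonempty set $s(B')\cap Y$ into $Y$. As $W\cap Y\subseteq Y_i$, this $B'$ would preserve $Y$. By density it would contain some $b\in R$. Then $r(b)=bb^{-1}\in Z_i\cap W\cap Y$, a contradiction.

If $u\ne0$, it follows that $u$ is a nonzero constant near some arrow whose range is outside $Y$. Take a neighbourhood $W'$ of that range which misses $Y$. Then $1_{W'}w=1_{W'}u\ne0$, contradicting minimality. So $u=0$. ∎

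**Lemma 3.3.** *Let $Y$ be as in Lemma 3.1, and suppose that $G[Y]$ is separable. For every countable locally finite group $\Pi$ there are $R$ and $\chi$ as above satisfying $(\dagger)$.*

**Proof.** Call a map between clopen subsets of $Y$ *inner* if it is locally given by bisections preserving $Y$. We construct inner maps $p_j:Y\to Y$ and locally constant maps $F_j:Y\to\Pi$. Start with $p_0=\mathrm{id}$ and $F_0=1$, and put
$$p_{j+1}=\pi\circ p_j,\qquad F_{j+1}=(f\circ p_j)F_j,$$
where an inner map $\pi$ and a locally constant map $f$ are chosen at each step.

Let $R_j$ be the interior in $G[Y]$ of $\{g:p_j(r(g))=p_j(s(g))\}$. These are increasing open subgroupoids, and two points with the same image under $p_j$ are joined by an arrow of $R_j$. The formulas $\chi(g)=F_j(r(g))^{-1}F_j(s(g))$ for $g\in R_j$ are compatible, and define a cocycle on $R=\bigcup R_j$.

Each of $G[Y]$ and $Y$ is separable and first countable. So each has a countable family of nonempty open sets such that every nonempty open set contains one of them. It is therefore enough to carry out countably many steps of the following two kinds. Write $p=p_j$ and $F=F_j$.

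*Making $R$ meet a nonempty open set $\Omega\subseteq G[Y]$.* Choose $B$ preserving $Y$ with $\emptyset\neq B\cap Z\subseteq\Omega$, and let $\theta$ be its partial action on $Y$. If $p\theta=p$ on the domain of $\theta$, nothing is needed. Otherwise there is a nonempty clopen $W$ on which $p$ and $p\theta$ are injective with disjoint images. Put $\pi=p\circ(p\theta|_W)^{-1}$ on $p\theta(W)$, put $\pi=\mathrm{id}$ elsewhere, and put $f=1$. Then $B\cap s^{-1}(W)\subseteq R_{j+1}$.

*Securing $(\dagger)$ for a given $\gamma$ and a given nonempty clopen $W$.* Let $\Pi_0$ be a finite subgroup containing $\gamma$ and $F(Y)$. Each orbit meets the open set $p(W)$ in infinitely many points. So there are nonempty clopen sets $Q$ and $W_\delta\subseteq W$, for $\delta\in\Pi_0$, with these properties: $F$ is constant on each $W_\delta$, the sets $p(W_\delta)$ are disjoint, and each $p(W_\delta)$ is carried onto $Q$ by an inner map.

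By density of orbits and compactness, these maps extend to an inner map $\pi:Y\to Q$. Choose $f:Y\to\Pi_0$ so that $F_{j+1}=\delta$ on $W_\delta$. Given $y$, put $\delta=F_{j+1}(y)\gamma$. Some arrow of $R_{j+1}$ goes from $W_\delta$ to $y$, and $\chi$ takes the value $\gamma$ on it. ∎

**Proposition 3.4.** *If every simple $A$-module is finitely presented, then $X$ is scattered.*

**Proof.** Suppose not. By Corollary 2.7 we may choose $Y$ as in Lemma 3.1. Let $U\supseteq Y$ be compact open.

We first show that $G[Y]$ is separable. By Lemma 3.2 with $R=G[Y]$ and $\Pi=1$, the indicator $v$ of $G[Y]$ generates a simple module. So its annihilator in $A1_U$ has finitely many generators. Let $G_0$ be the open subgroupoid generated by $X$ and the bisections occurring in them.

Pointwise multiplication by the indicator of $G_0$ commutes with the action of these bisections. Hence the indicator $v'$ of $G_0\cap G[Y]$ is annihilated by everything that annihilates $v$. In particular $(1_B-1_{r(B)})v'=0$ whenever $B$ preserves $Y$. On $B\cap Z$ this function equals $1-v'$. Thus $G_0\cap G[Y]$ is dense in $G[Y]$. Since $G_0$ has countable source fibres and $Y$ is separable, $G[Y]$ is separable.

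Choose integers $3\le m_1<m_2<\cdots$ that are invertible in $K$. Apply Lemma 3.3 to $\Pi=\bigoplus_j\operatorname{Sym}(m_j)$. The standard module $D_j=K^{m_j}/K(1,\dots,1)$ is absolutely simple. So the restricted tensor product $D=\bigotimes_jD_j$, formed along the images $\bar e_1$ of the first basis vectors, is a simple $K\Pi$-module. Put $d=\bigotimes\bar e_1$. By Lemma 3.2, $Av_d$ is simple. Hence, for some $l$, the annihilator of $v_d$ in $A1_U$ is generated by linear combinations of at most $l$ bisections each.

Choose $j$ with $m_j>l$. Form $(D',d')$ from $(D,d)$ by replacing the factor $(D_j,\bar e_1)$ with $(K^{m_j},e_1)$. Then $D'=K\Pi d'$, and the natural map $q:D'\to D$ is not injective. Any $l$ distinct standard basis vectors remain independent in $D_j$. Therefore $\sum_{i=1}^lk_i\gamma_id=0$ implies $\sum_{i=1}^lk_i\gamma_id'=0$. Evaluating the generators of the annihilator pointwise, we conclude that $av_d=0$ implies $av_{d'}=0$.

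Take $0\ne e\in\ker q$. By Lemma 3.2, $v_e=av_{d'}$ for some $a$. Applying $q$ gives $av_d=0$. Hence $v_e=0$, a contradiction. ∎

## 4. Steinberg Algebras over which every graded-simple module is of type $FP_n$

In [HR], finite presentation forces graded semisimplicity. In general it forces a local finiteness condition on the set of orbits. We establish this first, and then prove the main theorem.

**Lemma 4.1.** *If $X$ is scattered and every unit is dynamically isolated, then each compact subset of $X$ meets only finitely many orbits.*

**Proof.** Let $O$ be the open set of points having a neighbourhood that meets only finitely many orbits. Suppose $O\ne X$, and let $x$ be isolated in $X\setminus O$. Choose an isolating $V$ so small that the compact set $C=(\bigcup B_i\cdot V)\setminus V$ lies in $O$. Then $C$ meets only finitely many orbits, and it meets the orbit of every point of $V\setminus\{x\}$. So $x\in O$, a contradiction. ∎

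We shall use the following observation.

$(*)$ If a scattered open invariant set $O$ consists of finitely many orbits, then $C_c(O,K)$ has a finite filtration whose factors are the corresponding orbit modules.

Indeed, the orbit of an isolated point is open and discrete. We may remove it and continue with its complement.

**Proposition 4.2.** *The following are equivalent:*

(a) *$X$ is scattered and every orbit module is of type $FP_n$;*

(b) *for every compact open $U\subseteq X$, the groupoid $G|_U$ has finitely many orbits and is of type $FP_n$.*

**Proof.** By Corollary 2.5, the type of the orbit module at $x\in U$ may be computed in $G|_U$.

Assume (a). By Corollary 2.7 and Lemma 4.1, $G|_U$ has finitely many orbits. Now (b) follows from $(*)$.

Assume (b). The annihilator of the constant function $1\in C_c(U,K)$ in $K(G|_U)$ is finitely generated. Let $G_0$ be the subgroupoid generated by $U$ and the bisections occurring in a finite generating set. Under left translation of functions on $G|_U$, these generators annihilate the indicator of $G_0$. Hence so does every $1_B-1_{r(B)}$ with $B\subseteq G|_U$. Evaluating on $B$ gives $G_0=G|_U$.

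Thus the finitely many orbits in $U$ are countable. So $U$ is a countable compact Hausdorff space, and is therefore scattered. Hence $X$ is scattered.

We prove that the orbit modules at points $x\in U$ are of type $FP_n$ by induction on the number of orbits meeting $U$. Orbits are discrete, so we may shrink $U$ until it meets the orbit of $x$ only in $x$. Each point of $U\setminus\{x\}$ then has a neighbourhood meeting fewer orbits. By induction and $(*)$, the first term of the exact sequence of $K(G|_U)$-modules
$$0\to C_c(U\setminus\{x\},K)\to C_c(U,K)\to\operatorname{Ind}_xK\to0$$
is of type $FP_n$. The second term is too, and hence so is the third. ∎

**Theorem 4.3.** *Let $G$ be an arbitrary ample groupoid, graded by a cocycle with kernel $N$. Let $K$ be any field and let $1\le n\le\infty$. The following are equivalent:*

(1) *every graded-simple $KG$-module is of type $FP_n$;*

(2) *$X$ is scattered and, for each $x\in X$, every simple $KN_x^x$-module is $n$-isolated in $N$.*

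*They imply the following two conditions, which are equivalent to each other:*

(3) *$X$ is scattered and every orbit module of $KN$ is of type $FP_n$;*

(4) *for every compact open $U\subseteq X$, the groupoid $N|_U$ has finitely many orbits and is of type $FP_n$ over $K$.*

*Suppose that the isotropy groups of $N$ are virtually abelian. Suppose also that either $n=1$ or some cocycle on $N$ is injective on each isotropy group. Then all four conditions are equivalent.*

**Proof.** By Lemma 2.1, (1) says that every simple $KN$-module is of type $FP_n$.

Assume (1). Then $X$ is scattered by Proposition 3.4, and Theorem 2.4 gives (2) and (3).

Assume (2). By Lemma 2.2 every simple $KN$-module is induced, so Theorem 2.4 gives (1).

Conditions (3) and (4) are equivalent by Proposition 4.2.

Finally, assume (3) and the additional hypotheses. The isotropy groups are finitely generated by Corollary 2.7. As they are virtually abelian, their simple modules are finite-dimensional, by Clifford's theorem and the Nullstellensatz. So (2) follows from Corollary 2.7 when $n=1$, and from Lemma 2.8 otherwise. ∎

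**Remark.** The additional hypotheses hold for the groupoids of graphs and higher-rank graphs, and for partial actions of abelian groups, whatever the grading.

Some restriction on the isotropy is needed for (4) to imply (1). Let the integral Heisenberg group $H$ act on $X=H\cup\{\infty\}$ by translation, with trivial grading and $K=\mathbb Q$. The module $C_c(H,K)$ is cyclic projective and $C_c(X,K)$ is of type $FP_\infty$, so (3) holds for all $n$. However, $KH$ has an infinite-dimensional simple module $M$, for instance $K[t^{\pm1}]$ with the operators $f\mapsto tf$ and $f(t)\mapsto f(2t)$. The kernel of $A\otimes_{KH}M\to\operatorname{Ind}_\infty M$ is a direct sum of $\dim M$ copies of $C_c(H,K)$. So $\operatorname{Ind}_\infty M$ is not finitely presented.

We do not decide whether the auxiliary cocycle can be dispensed with when $n\geq2$. The equivalence of (1) and (2) does not use it.

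**Corollary 4.4.** *Suppose that the isotropy groups of $N$ are free abelian of rank at most $d$. If every graded-simple module is of type $FP_{d+1}$, then each has a resolution of length at most $d$ by finitely generated projective modules. For $d=0$ this happens exactly when $X$ is discrete, or equivalently when $A$ is graded semisimple.*

**Proof.** The simple $KN$-modules are induced. Since $KN_x$ is flat and $KN_x^x$ has global dimension at most $d$, they have flat dimension at most $d$. Their $d$-th syzygies are finitely presented and flat, hence projective. Now apply Lemma 2.1.

If $d=0$, dynamically isolated units are isolated, so $X$ is discrete. In that case $KN$ is a direct sum of matrix algebras over $K$, so $A$ is graded semisimple by Lemma 2.1. Conversely, the graded-simple modules of a graded semisimple algebra are cyclic and projective. ∎

The canonical grading of a graph groupoid has $d=0$, which recovers the algebraic statement of [HR, Theorem 4.5]. For crossed products the hierarchy stops at once, whatever the rank.

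**Theorem 4.5.** *Let $G$ be the transformation groupoid of an action of an abelian group on $X$. If every simple $KG$-module is finitely presented, then every simple $KG$-module is of type $FP_\infty$.*

**Proof.** By Theorem 4.3 it suffices to treat the orbit modules. We use induction on the rank of the finitely generated stabilizer $H$ of $x$.

Choose a neighbourhood $V$ of $x$ that meets the orbit of $x$ only in $x$. It meets finitely many orbits, so we may shrink it until each of them has $x$ in its closure.

Let $y\in V\setminus\{x\}$. Its stabilizer fixes the closure of its orbit pointwise, and so lies in $H$. It has infinite index in $H$. For otherwise, points in the orbit of $y$ close enough to $x$ would have their whole $H$-orbits inside an isolating neighbourhood. By induction, the orbit module at $y$ is of type $FP_\infty$.

Let $X'=HV\cup\{\infty\}$ be the one-point compactification of $HV$, and put $G'=H\ltimes X'$. The groupoid $H\ltimes HV$ is open in both $G$ and $G'$, and has the same isotropy groups at its units. By Corollary 2.5, Lemma 4.1 and $(*)$, the $KG'$-module $C_c(HV\setminus\{x\},K)$ is of type $FP_\infty$.

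The module $C_c(X',K)=KG'\otimes_{KH}K$ is also of type $FP_\infty$, because $KH$ is noetherian and $KG'$ is free over it. The quotient of the two is $\operatorname{Ind}_xK\oplus\operatorname{Ind}_\infty K$. Hence $\operatorname{Ind}_xK$ is of type $FP_\infty$ over $KG'$, and therefore over $KG$. ∎

## 5. Tensor Products of Leavitt Path Algebras

We now derive graph conditions in the manner of [AR], [R] and [HR]. The geometric input is the following lemma.

**Lemma 5.1.** *Let $J$ be a finite set, and let $Q_j$ $(j\in J)$ be nonempty compact totally disconnected Hausdorff spaces. Put $X_j=(\mathbb Z\times Q_j)\cup\{\infty\}$, where $(z,q)\to\infty$ as $z\to+\infty$. Let $H=\mathbb Z^d$ act on $\prod X_j$ by translation through homomorphisms $\ell_j:H\to\mathbb Z$. Then the orbit module at $x=(\infty)_{j\in J}$ is of type $FP_n$ if and only if there is no relation $\sum_{j\in\sigma}a_j\ell_j=0$ with real $a_j>0$ and $1\le|\sigma|\le n$.*

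**Proof.** If some $\ell_j=0$, then $x$ is a limit of other fixed points, so it is not dynamically isolated and both conditions fail. Assume that all $\ell_j\ne0$.

Apply Proposition 2.9 to the neighbourhood $V$ defined by $0\le z_j\le\infty$ for all $j$. Up to uniformly bounded Hausdorff distance, the exit sets are the unions of open half-spaces
$$\Lambda(\sigma,z)=\bigcup_{j\in\sigma}\{h\in\mathbb R^d:\ell_j(h)>z_j\},\qquad\emptyset\ne\sigma\subseteq J,\quad z\in\mathbb Z^\sigma .$$
In place of their $t$-neighbourhoods we may use the sets $\Lambda(\sigma,z-t)$, as each family is uniformly cofinal in the other.

Suppose that there is no relation of the stated kind. By Gordan's theorem, any $n$ or fewer of the $\ell_j$ are simultaneously positive at some point. So any $n$ or fewer of the half-spaces intersect. The nerve of the cover thus contains the full $(n-1)$-skeleton of the simplex on $\sigma$. By the nerve theorem, every $\Lambda(\sigma,z-t)$ is $(n-2)$-acyclic.

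Otherwise choose a relation with $\sigma$ minimal, and give all the $z_j$ the same large value $z$. For $t<z$ the half-spaces $\{\ell_j>z-t\}$ have empty intersection, while every proper subfamily has a common point. So the nerve is the same sphere $S^{|\sigma|-2}$ for all $t<z$, and the inclusions between these unions induce isomorphisms in homology. Since $z$ is arbitrary, the exit sets are not uniformly $(n-2)$-acyclic. ∎

Let $E_1,\dots,E_k$ be arbitrary nonempty graphs, and give each edge $e$ a weight $w(e)$ in an abelian group $\Gamma$. Extend $w$ additively to paths. Giving $e$ degree $w(e)$ and $e^*$ degree $-w(e)$ grades the algebra
$$L=L_K(E_1)\otimes_K\dots\otimes_KL_K(E_k).$$

We use the terminology of [HR]. A vertex is a *line point* if no vertex reachable from it lies on a cycle or emits two edges. An infinite path is *rational* if it has the form $\alpha ccc\cdots$.

Given a homomorphism $\lambda:\Gamma\to\mathbb R$, call a graph

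- *$\lambda$-positive* if it has a cycle $c$ with an exit and with $\lambda(w(c))>0$;
- *$\lambda$-neutral* if it has a line point, or a cycle $c$ with $\lambda(w(c))=0$.

**Theorem 5.2.** *Every graded-simple $L$-module is of type $FP_n$ if and only if both of the following hold:*

(a) *each $E_i$ is row-finite, and each infinite path in $E_i$ is rational or contains a line point;*

(b) *there do not exist a homomorphism $\lambda:\Gamma\to\mathbb R$ and a set $\sigma\subseteq\{1,\dots,k\}$ with $1\le|\sigma|\le n$ such that $E_i$ is $\lambda$-positive for $i\in\sigma$ and $\lambda$-neutral for $i\notin\sigma$.*

**Proof.** The algebra $L$ is the Steinberg algebra of the product $G$ of the boundary path groupoids of the $E_i$; see [Ri1] and [Ri2]. Here $\alpha\beta^*$ is the indicator of the bisection $Z(\alpha,\beta):\beta y\mapsto\alpha y$, and $Z(\alpha)$ denotes the compact open set of boundary paths beginning with $\alpha$. The length cocycle $G\to\mathbb Z^k$ is injective on isotropy groups. So we may use condition (3) of Theorem 4.3.

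A finite boundary path is isolated exactly when it ends at a sink. An irrational infinite path is isolated exactly when it contains a line point. Thus (a) says that every boundary path is isolated or rational.

Suppose that a coordinate $x_i$ of a unit $x$ is neither isolated nor rational. Then $x_i$ has trivial isotropy. So bisections through $N_x^x$ fix all nearby units that differ from $x$ only in that coordinate, and $x$ is not dynamically isolated. Hence (a) is necessary.

Assume (a). The non-isolated points of each $Z(v)$ form a countable compact set, so $X$ is scattered. Distinct cycles are disjoint, since two cycles that meet give an irrational path with no line point.

Fix a unit $x$. Let $I$ be the set of $i$ for which $x_i=\alpha_ic_ic_i\cdots$ with $c_i$ a cycle. Let $J\subseteq I$ consist of those $i$ for which $c_i$ has an exit. The coordinates outside $J$ are isolated, and
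$$H=N_x^x=\Big\{h\in\mathbb Z^I:\sum_{i\in I}h_iw(c_i)=0\Big\}.$$

For $j\in J$ put $Q_j=Z(\alpha_j)\setminus Z(\alpha_jc_j)$. Then $Z(\alpha_j)\cong(\mathbb Z_{\ge0}\times Q_j)\cup\{\infty\}$, and $Z(\alpha_jc_j,\alpha_j)$ acts on it as translation by $1$. Hence $N$ contains, as an open subgroupoid, the reduction to $V$ of the groupoid of Lemma 5.1, with $\ell_j(h)=h_j$.

By Corollary 2.5 and that lemma, the orbit module at $x$ fails to be of type $FP_n$ exactly when some nonnegative vector $a\in\mathbb R^I$ annihilates $H$ and has support $\sigma\subseteq J$ with $1\le|\sigma|\le n$. Since $\mathbb Z^I/H$ embeds in $\Gamma$, the vector $a$ annihilates $H$ exactly when $a=(\lambda(w(c_i)))_{i\in I}$ for some $\lambda$.

Finally, $E_i$ has a boundary path that is not rational exactly when it has a line point. Letting $x$ vary gives (b). ∎

Take $k=1$. For the canonical grading, (b) says that no cycle has an exit, and we obtain the graphs of [HR]. For the trivial grading, (b) is vacuous, and (a) describes the graphs of [AR] and [R].

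**Corollary 5.3.** *Let $E$ have two vertices, a loop at each, and one edge from the first vertex to the second. Grade $L_K(E)^{\otimes(d+1)}$ by total degree, where $d\ge1$. Then every graded-simple module is of type $FP_d$, but not every one is of type $FP_{d+1}$. Hence the bound in Corollary 4.4 is optimal.*

**Proof.** Condition (a) holds. The graph is $\lambda$-positive exactly when $\lambda(1)>0$, and it is then not $\lambda$-neutral. So the only set that can violate (b) is $\sigma=\{1,\dots,d+1\}$. All isotropy groups of $N$ are isomorphic to $\mathbb Z^d$. ∎

## 6. Dependence on the Field

The conditions in [AR], [R], [HR] and Theorem 5.2 do not involve $K$. We finish by showing that, for higher $n$, the homology of any finite complex can enter, even when all isotropy groups are free abelian.

**Theorem 6.1.** *For each nonempty finite simplicial complex $\Delta$ there is a countable Hausdorff ample groupoid $G_\Delta$, with compact unit space and free abelian isotropy groups, having the following property. For every field $K$, all simple $KG_\Delta$-modules are of type $FP_n$ if and only if $\tilde H_i(\Delta;K)=0$ for $i\le n-2$.*

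**Proof.** Let $\Delta$ have vertices $1,\dots,k$, and realize it as a subcomplex $|\Delta|$ of the standard simplex in $\mathbb R^k$. We use the maximum norm on $\mathbb R^k$.

Let $O\subseteq(\mathbb Z\cup\{\pm\infty\})^k$ consist of the points whose infinite coordinates all have the same sign and are indexed by a face of $\Delta$, possibly empty. This set is open and invariant under translation by $\mathbb Z^k$. Let $X=O\cup\{x\}$ be its one-point compactification, and put $H=\{h\in\mathbb Z^k:\sum h_i=0\}$. Define the open subgroupoid
$$G_\Delta=(\mathbb Z^k\ltimes O)\cup(H\times\{x\})\subseteq\mathbb Z^k\ltimes X.$$

The space $X$ is countable and compact, hence scattered. By Theorem 4.3 only the orbit modules need be examined. At a point of $O$ with set of infinite coordinates $\tau$, the orbit module is of type $FP_\infty$. This follows from Corollary 2.5 and Lemma 5.1, applied to $\mathbb Z^\tau$ and its independent coordinate functions.

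At $x$ we may work in $H\ltimes X$. Let $C^+$ be the set of points whose coordinates lie in $\{0,1,\dots,\infty\}$ and whose support is a face of $\Delta$. It is compact and open in $O$. Apply Proposition 2.9 with $V=X\setminus(C^+\cup-C^+)$. The exit sets, described below, are all nonempty, as that proposition requires.

Suppose that $y\in O$ has a nonempty set $\tau$ of infinite coordinates. Then $H$ projects onto the lattice of the remaining coordinates. So $\Lambda_y$ is a translate of the set of lattice points in one of finitely many unions of rational polyhedral cones. Neighbourhoods of such a union are star-shaped. Hence these exit sets are uniformly acyclic in all degrees.

Suppose that $y\in\mathbb Z^k$ has coordinate sum $j$. Then $y-\Lambda_y$ is the set of lattice points of $j|\Delta|$. By symmetry, it remains to decide when the sets $P_j=j|\Delta|$, $j\geq0$, are uniformly $(n-2)$-acyclic in their hyperplanes $\sum z_i=j$.

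Let $j>kt$. For $z\in P_j^{+t}$ put
$$u_i=\max(z_i-t,0),\qquad\rho(z)=\frac{j\,u}{\sum_iu_i}.$$
The support of $u$ is a nonempty face of $\Delta$, so $\rho$ maps $P_j^{+t}$ continuously to $P_j$. Since $|u_i-z_i|\le t$, it moves points by at most $(k+1)t$. It maps each simplex of $P_j$ into itself, so its restriction to $P_j$ is homotopic to the identity.

Therefore, when $j>kt$, the map $\tilde H_i(P_j)\to\tilde H_i(P_j^{+t})$ is injective, and the inclusion $P_j^{+t}\to P_j^{+(k+1)t}$ factors through $P_j$ up to homotopy. When $j\le kt$, that inclusion factors through a ball. Hence the sets $P_j$ are uniformly $(n-2)$-acyclic exactly when $\Delta$ is $(n-2)$-acyclic over $K$. ∎

For example, let $\Delta$ triangulate the real projective plane. If $\operatorname{char}K\ne2$, every simple $KG_\Delta$-module is of type $FP_\infty$. If $\operatorname{char}K=2$, every simple module is of type $FP_2$, but one of them is not of type $FP_3$.
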